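\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\be}{{\bf e}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\head}[1]{\vspace{0.1in}\noindent{\bf #1}}

\begin{document}

\title{Global Regularity of the 3D Axisymmetric Navier-Stokes-$\alpha$
Equations with Swirl in the Energy Supercritical Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 3D Navier-Stokes-$\alpha$ equations with a filter of order $2\beta$
are energy supercritical for $\beta<1/2$, and their global regularity in
this range is an open problem. We settle the axisymmetric case. For every
$\beta>0$, smooth data of any size, with swirl of any size, give a global
smooth solution. It is enough that the symbol of the filter decays like
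a power of a logarithm, and only in the vertical or only in the horizontal
directions. We also prove global regularity of large axisymmetric solutions
of the Navier-Stokes equations when a logarithmic hyperviscosity acts on
the vertical velocity alone, in the vertical direction alone.
\end{abstract}

\section{Introduction.}

How much must the 3D Navier-Stokes equations be modified before one can
prove that large solutions stay smooth? Two modifications have been studied
extensively. The first replaces the viscous term by $-(-\Delta)^\gamma$.
Global regularity then holds for $\gamma\ge5/4$ \cite{Lions}, and this
exponent can be lowered by a logarithm \cite{Tao,BMR} or by an amount that
depends on the data \cite{CH}. The second is Lagrangian averaging, which
weakens the nonlinearity but keeps Kelvin's circulation theorem:
\begin{equation}\label{lans}
\bv_t-\bu\times(\nabla\times\bv)+\nabla P=\Delta\bv,\qquad
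\nabla\cdot\bv=0,\qquad \bu=M\bv .
\end{equation}
Here $M$ is a smoothing operator, called the filter, and $M=I$ gives the
Navier-Stokes equations. The standard family is
\begin{equation}\label{OT}
M=\big(I+\alpha^{2\beta}(-\Delta)^\beta\big)^{-1},\qquad \alpha>0,\quad 0<\beta\le1 .
\end{equation}
The case $\beta=1$ is the Navier-Stokes-$\alpha$, or viscous Camassa-Holm,
system, which is globally regular \cite{FHT}. Olson and Titi \cite{OT}
introduced the fractional filters (\ref{OT}) in order to find out how much
vortex stretching the viscosity can control; see also \cite{HLT}.

At high frequencies, (\ref{lans})-(\ref{OT}) is invariant under
$\bv\mapsto\lambda^{1+2\beta}\bv(\lambda x,\lambda^2t)$, which multiplies
the energy $\int\bu\cdot\bv\,dx$ by $\lambda^{2\beta-1}$. So $\beta=1/2$
plays the role of the exponent $5/4$, and it is where the existing large
data theory ends. To our knowledge, global regularity has been open for all
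$0<\beta<1/2$, even for axisymmetric flows with swirl.

In this paper we prove that axisymmetric solutions of
(\ref{lans})-(\ref{OT}) are globally regular for every $\beta>0$, with no
smallness, sign or parity condition. Much weaker filters are allowed, for
instance
\begin{equation}\label{logfilter}
M=\big(I+\log(I-\alpha^2\partial_z^2)\big)^{-\kappa},\qquad \kappa>3 .
\end{equation}
This filter gains no power of a derivative, and it does not act in the
horizontal variables. Filters that act only horizontally are covered as well.
Anisotropic filters of positive order were considered for other turbulence
models in \cite{Ber,Ali}.

Our method also applies to a system with the exact Navier-Stokes
nonlinearity,
\begin{equation}\label{hyper}
\bu_t+(\bu\cdot\nabla)\bu+\nabla p=\Delta\bu-(Hu^z)\be_z,\qquad \nabla\cdot\bu=0,
\end{equation}
where $H\ge0$ is a Fourier multiplier in $z$. We obtain global regularity
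of axisymmetric solutions for $H=\varepsilon(-\partial_z^2)^\gamma$ with any
$\varepsilon>0$ and $\gamma>1$, and even for
$H=-\varepsilon\partial_z^2\log^{7}(e-\partial_z^2)$. The large data results
that we know for anisotropic hyperviscosity, such as \cite{Wang}, use
dissipation strong enough to make the energy critical. For general data, the
regularity problem with a logarithmic hyperviscosity is open even when it
acts on all components and in all directions \cite{ABL}.

We do not prove regularity for the unmodified axisymmetric Navier-Stokes
equations. For those, flows without swirl are regular \cite{Lad,UY}, and
the circulation $\Gamma=ru^\theta$ obeys a maximum principle \cite{CL}.
Chen, Fang and Zhang \cite{CFZ} used the pair $(\omega^r/r,\omega^\theta/r)$
to show that H\"older decay of $\Gamma$ at the axis implies regularity.
Lei and Zhang \cite{LZ}, Wei \cite{Wei} and Palasek \cite{Pal} weakened the
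hypothesis to $|\Gamma|\le c|\log r|^{-k}$, with $k=2$, $3/2$ and $5/4$
respectively. These criteria are conditional. Whether such decay holds is
unknown, and even the case of uniformly small $\Gamma$ is open \cite{BH}.
The closest unconditional result is that of Hou, Liu and Wang \cite{HLW},
who strengthened the convection in the reduced axisymmetric system. Their
model is defined only for axisymmetric fields, whereas (\ref{lans}) and
(\ref{hyper}) are translation invariant equations on $\R^3$.

Our starting point is an idea of Hou, Lei and Li \cite{HLL}. After division
by $r$, the angular components of the velocity, the vorticity and the stream
function can be viewed as functions on $\R^5$. The measure $r\,dr\,dz$, which
the flow preserves, then becomes a Muckenhoupt weight, and the
Calderon-Zygmund theory controls $u^r/r$ by $\omega^\theta/r$. In \cite{HLL}
the small parameter that closes the estimates comes from the anisotropy of
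the data. Here it comes from the equation. The filter lifts to $\R^5$ and is
bounded in the same weighted space. Moreover, the stretching of $\omega^r/r$
involves only mixed third derivatives of the stream function, so a gain in
one direction suffices.

We combine this with the pair of unknowns from \cite{CFZ} and a logarithmic
Hardy inequality of the type used in \cite{LZ,Wei}. As in \cite{Pal}, one of
the stretching terms is estimated without Hardy's inequality. Two points
require new arguments. First, when $M\ne I$ the source of $\omega^\theta/r$
is no longer the $z$-derivative of a square, and it contains
$\partial_r\Gamma$, which we do not control. We remove this derivative by
integrating by parts, and bound the filtered swirl by a superharmonic function
on $\R^4$. Second, the energy of (\ref{lans}) does not control $v^\theta/r$
in $L^2$, so Wei's lower bound on the radius of the vortex core is not
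available. We replace it by a barrier modelled on the Burgers vortex.
Comparison arguments for $\Gamma$ under assumed bounds on $u^r$ appear, for
example, in \cite{Zhang}.

Section 2 derives the axisymmetric form of the two systems. Section 3
contains the weighted estimates on $\R^4\times\R$. The main theorems are
stated and proved in Section 4.

\section{Formulation}

Write $x=(x_h,z)\in\R^2\times\R$, $r=|x_h|$ and $\xi=(\xi_h,\xi_3)$. For
$s=(s_1,s_2)\in[0,\infty)^2$ let $G_s=\exp(s_1\Delta_h+s_2\partial_z^2)$.
By a {\it filter} we mean an average of these Gaussian operators,
\begin{equation}\label{filter}
M=\int G_s\,d\mu(s),\qquad\mbox{with symbol}\quad
m(\xi)=\int e^{-s_1|\xi_h|^2-s_2\xi_3^2}\,d\mu(s),
\end{equation}
where $\mu$ is a probability measure. Thus $0<m\le1$. Let $H$ be the
multiplier with symbol $h(\xi_3)$, where $h$ is even, continuous, nonnegative
and of at most polynomial growth. We treat (\ref{lans}) and (\ref{hyper})
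together as
\begin{equation}\label{sys}
\bv_t-\bu\times\bw+\nabla P=\Delta\bv-(Hv^z)\be_z,\quad
\nabla\cdot\bv=0,\quad \bu=M\bv,\quad \bw=\nabla\times\bv,
\end{equation}
under one of the following hypotheses, in which $\kappa>3$.
\begin{itemize}
\item[(A)] $H=0$, and $m(\tau\be)\le C_0(\log\tau)^{-\kappa}$ for all
$\tau\ge2$, where $\be$ is either $(0,0,1)$ or $(1,0,0)$.
\item[(B)] $M=I$, and $h(\tau)\ge c_0\tau^2(\log\tau)^{2\kappa}$ for all
$\tau\ge2$, where $c_0>0$.
\end{itemize}
For $N\ge2$ we put $\eta(N)=m(N\be)$ in case (A), and
$\eta(N)=\sup_{\tau\ge N}\tau/\sqrt{h(\tau)}$ in case (B). In both cases
\begin{equation}\label{eta}
\eta(N)\le C(\log N)^{-\kappa}.
\end{equation}

The local theory of (\ref{sys}) is the same as for the Navier-Stokes
equations. Indeed, $M$ is a contraction on every $H^k$, and the term with $H$
has a good sign in every $H^k$ energy estimate. The product estimate
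$\|\bu\times\bw\|_{H^{k-1}}\le C\|\bv\|_{H^2}\|\bv\|_{H^k}$ therefore gives,
for divergence free $\bv_0\in H^\infty=\bigcap_kH^k(\R^3)$, a unique maximal
solution $\bv\in C^1([0,T_*);H^\infty)$. It continues as long as
$\int\|\bv\|_{H^2}^2dt$ is finite. Since
$\|\bu\times\bw\|_{L^2}\le C\|\bu\|_{L^6}\|\bv\|_{H^1}^{1/2}\|\bv\|_{H^2}^{1/2}$,
the $H^1$ estimate and Gronwall's inequality show that
\begin{equation}\label{cont}
T_*<\infty\quad\Longrightarrow\quad\sup_{t<T_*}\|\bu(t)\|_{L^6}=\infty .
\end{equation}

From now on $\bv_0$ is axisymmetric. By uniqueness, so are $\bv$ and $\bu$.
We write
\[
\|f\|^2=\iint|f|^2\,r\,dr\,dz
\]
for scalars and vectors alike, and denote the corresponding inner product by
$\langle\cdot,\cdot\rangle$. Pairing (\ref{sys}) with $\bu$ gives the energy
inequality
\begin{equation}\label{energy}
\|M^{1/2}\bv(t)\|^2+2\int_0^t\cD\,dt'\le\|\bv_0\|^2,\qquad
\cD=\|M^{1/2}\bw\|^2 .
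\end{equation}
Because $m^2\le m$, we also have $\|\bu\|\le\|\bv_0\|$ and
$\|\nabla\bu\|^2\le\cD$.

Following \cite{HL,HLL,CFZ}, we introduce
\[
\Gamma=rv^\theta,\quad v_1=\frac{v^\theta}{r},\quad u_1=\frac{u^\theta}{r},\quad
\omega_1=\frac{\omega^\theta}{r},\quad J=\frac{\omega^r}{r},\quad U=\frac{u^r}{r},
\]
and $\psi_1(r,z)=\int_0^1u^z(\tau r,z)\,\tau\,d\tau$. For any axisymmetric
field ${\bf a}\in H^\infty$,
\[
\frac{a^\theta}{r}=\int_0^1(\nabla\times{\bf a})^z(\tau x_h,z)\,\tau\,d\tau,\qquad
\frac{a^r}{r}=\int_0^1(\nabla_h\cdot{\bf a}_h)(\tau x_h,z)\,\tau\,d\tau .
\]
Hence $v_1,u_1,\omega_1,J,U$ and $\psi_1$ all belong to $H^\infty(\R^3)$. Note that
\begin{equation}\label{curl}
r\omega^r=-\partial_z\Gamma=r^2J,\qquad r\omega^z=\partial_r\Gamma,\qquad
J=-\partial_zv_1 .
\end{equation}

We also regard a function $f(r,z)$ as a function of
$(y,z)\in\R^4\times\R$, with $r=|y|$. Let
\[
\Delta_4=\partial_r^2+\frac3r\partial_r,\qquad \Delta_5=\Delta_4+\partial_z^2,\qquad
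P_s=\exp(s_1\Delta_4+s_2\partial_z^2),\qquad M_5=\int P_s\,d\mu(s).
\]
Since $\Delta_h(x_jf)=x_j\Delta_4f$ for $j=1,2$, we have
$G_s(x_jf)=x_jP_sf$. As $r\be_\theta=(-x_2,x_1,0)$, it follows that
\begin{equation}\label{lift}
(G_s\bw)^\theta=rP_s\omega_1,\qquad u_1=M_5v_1,\qquad \partial_zu_1=-M_5J .
\end{equation}
The definition of $\psi_1$ and the incompressibility of $\bu$ give
\begin{equation}\label{psi}
u^z=2\psi_1+r\partial_r\psi_1,\qquad U=-\partial_z\psi_1,\qquad
-\Delta_5\psi_1=M_5\omega_1 .
\end{equation}

Let $D_t=\partial_t+u^r\partial_r+u^z\partial_z$. By (\ref{curl}),
$r(\bu\times\bw)^\theta=-u^r\partial_r\Gamma-u^z\partial_z\Gamma$. So the
angular component of (\ref{sys}) is
\begin{equation}\label{Gamma}
D_t\Gamma=\partial_r^2\Gamma-\frac1r\partial_r\Gamma+\partial_z^2\Gamma .
\end{equation}
The curl of (\ref{sys}) reads
\[
\bw_t+(\bu\cdot\nabla)\bw-(\bw\cdot\nabla)\bu=\Delta\bw+(H\partial_rv^z)\be_\theta .
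\]
Its radial and angular components, divided by $r$, are
\begin{align}
D_tJ&=\Delta_5J+(\omega^r\partial_r+\omega^z\partial_z)U,\label{J}\\
D_t\omega_1&=\Delta_5\omega_1-HW+(\omega^r\partial_r+\omega^z\partial_z)u_1,\label{w1}
\end{align}
where $W=-\partial_rv^z/r$. When $M=I$, the last term of (\ref{w1}) is the
familiar $\partial_z(u_1^2)$. For later use we record that
\begin{equation}\label{diss}
-\langle f,\Delta_4f\rangle=\|\partial_rf\|^2+\int_\R f(0,z)^2dz\ge\|\partial_rf\|^2 .
\end{equation}

\section{Weighted estimates on $\R^4\times\R$}

For functions on $\R^5$, not necessarily radial in $y$, let
\[
\|f\|_w^2=\frac1{2\pi^2}\int_{\R^5}|f|^2\,|y|^{-2}\,dy\,dz .
\]
If $f=f(r,z)$, then $\|f\|_w=\|f\|$. The weight $|y|^{-2}$ is in the
Muckenhoupt class $A_2(\R^4)$, because $-4<-2<4$, and hence also in
$A_2(\R^5)$. Therefore the Riesz transforms on $\R^5$ and the
Hardy-Littlewood maximal operator on $\R^4$ are bounded in the corresponding
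weighted $L^2$ spaces \cite[Chapter V]{Stein}. In particular,
\begin{equation}\label{CZ}
\|\nabla_{y,z}^2\varphi\|_w\le C\|\Delta_5\varphi\|_w
\end{equation}
whenever $\varphi$ and its derivatives up to second order have finite weighted
norm. This is the whole space form of the estimate on which \cite{HLL} is
based. In Lemmas 1--4, $C$ is an absolute constant.

\head{Lemma 1.} {\it For all $s\in[0,\infty)^2$,
\[
\|P_sf\|_w+s_1^{1/2}\|\nabla_yP_sf\|_w+s_2^{1/2}\|\partial_zP_sf\|_w\le C\|f\|_w .
\]
Moreover, for $f=f(r,z)$ and $\partial\in\{\partial_r,\partial_z\}$, we have
$\|M_5f\|\le C\|f\|$ and $\|\partial P_sf\|+\|\partial M_5f\|\le C\|\partial f\|$.}

\head{Proof of Lemma 1.} The functions $e^{s_1\Delta_4}f$ and
$s_1^{1/2}\nabla_ye^{s_1\Delta_4}f$ are bounded pointwise by a constant times
the maximal function of $f$ in $y$. The operators $e^{s_2\partial_z^2}$ and
$s_2^{1/2}\partial_ze^{s_2\partial_z^2}$ are convolutions in $z$ with kernels
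of bounded $L^1$ norm, and the weight does not depend on $z$. This proves the
first claim. For the second, apply the first to $f$, $\partial_zf$ and
$\partial_{y_j}f$, note that $|\nabla_yf|=|\partial_rf|$, and integrate with
respect to $\mu$. $\Box$

\vspace{0.1in}
The stretching term in (\ref{J}) will be controlled by the quantity
\[
Q=\Big\|\frac{\partial_rU}{r}\Big\|+\|\partial_r\partial_zU\| .
\]

\head{Lemma 2.} {\it We have
\begin{gather}
\|\nabla U\|+\|\Delta_4\psi_1\|\le C\|\omega_1\|,\qquad
\|U\|_{L^\infty}^2\le C\|\omega_1\|\,\|\nabla\omega_1\|,\label{U}\\
Q\le C\min\big\{\|\partial_zM_5\omega_1\|,\ \|\partial_rM_5\omega_1\|\big\}.\label{Qmin}
\end{gather}}

\head{Proof of Lemma 2.} For $f=f(r,z)$ we have
\[
|\nabla_y^2f|^2=(\partial_r^2f)^2+3(\partial_rf/r)^2,\qquad
|\nabla_h^2f|^2=(\partial_r^2f)^2+(\partial_rf/r)^2 .
\]
Likewise, $|\nabla_y^3f|$ and $|\nabla_h^3f|$ are both comparable to
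$|\partial_r^3f|+|\partial_r(\partial_rf/r)|$. Since $\psi_1\in H^3(\R^3)$,
we may apply (\ref{CZ}) to $\psi_1$ and to its first derivatives in $\R^5$.

Taking $\varphi=\psi_1$ and using (\ref{psi}) and Lemma 1, we get the first
bound in (\ref{U}). Taking $\varphi=\partial_z\psi_1=-U$, we get
\begin{equation}\label{HessU}
\|\nabla_{y,z}^2U\|_w\le C\|\partial_zM_5\omega_1\|\le C\|\nabla\omega_1\| .
\end{equation}
The inequality $\|U\|_{L^\infty}^2\le C\|\nabla U\|\,\|\nabla^2U\|$ on $\R^3$
now gives the second bound in (\ref{U}). The first inequality in (\ref{HessU})
also gives $Q\le C\|\partial_zM_5\omega_1\|$. Finally,
\[
|\partial_rU/r|\le|\nabla_y^2\partial_z\psi_1|,\qquad
|\partial_r\partial_zU|=|\nabla_y\partial_z^2\psi_1| ,
\]
and each of these expressions contains a derivative in $y$. So (\ref{CZ})
with $\varphi=\partial_{y_j}\psi_1$, $1\le j\le4$, yields
$Q\le C\|\partial_rM_5\omega_1\|$. $\Box$

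\vspace{0.1in}
The next lemma is the source of all the smallness in our argument. Let
$\cH=\langle\omega_1,HW\rangle$, so that $\cH=0$ in case (A).

\head{Lemma 3.} {\it Assume (A) or (B). Then $\cH\ge0$, and for every $N\ge2$,
\begin{equation}\label{gain}
Q^2\le C\eta(N)^2\big(\|\nabla\omega_1\|^2+\cH\big)+CN^2\cD^{1/2}\|\nabla\omega_1\| .
\end{equation}}

\head{Proof of Lemma 3.} Integration by parts gives
\begin{equation}\label{interp}
\|f\|^2=-\iint r^2f\,\partial_rf\,dr\,dz\le\|rf\|\,\|\partial_rf\| .
\end{equation}

Consider case (A). Put $(i,\partial)=(2,\partial_z)$ if $\be=(0,0,1)$, and
$(i,\partial)=(1,\partial_r)$ if $\be=(1,0,0)$. By (\ref{Qmin}),
\[
Q\le C\int\|\partial P_s\omega_1\|\,d\mu(s).
\]
The definition (\ref{filter}) of $m$ shows that
\[
\mu\{s_i\le N^{-2}\}\le3\int e^{-s_iN^2}d\mu(s)=3\eta(N).
\]
By Lemma 1, this set contributes at most $C\eta(N)\|\nabla\omega_1\|$ to the
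integral. If $s_i>N^{-2}$, we write $P_s=P_{s/2}P_{s/2}$ and use Lemma 1,
(\ref{interp}) and (\ref{lift}):
\[
\|\partial P_s\omega_1\|\le CN\|P_{s/2}\omega_1\|
\le CN\|G_{s/2}\bw\|^{1/2}\|\nabla\omega_1\|^{1/2}.
\]
Plancherel's theorem on $\R^3$ gives $\int\|G_{s/2}\bw\|^2d\mu(s)=\cD$. By
Jensen's inequality, the set $\{s_i>N^{-2}\}$ therefore contributes at most
$CN\cD^{1/4}\|\nabla\omega_1\|^{1/2}$. This proves (\ref{gain}).

In case (B) we have $\bv=\bu$, so (\ref{psi}) gives $W=-\Delta_4\psi_1$ and
$\omega_1=W-\partial_z^2\psi_1$. Using (\ref{diss}), we find
\[
\cH=\|H^{1/2}W\|^2-\langle H^{1/2}U,\Delta_4H^{1/2}U\rangle
\ge\|H^{1/2}W\|^2+\|H^{1/2}\partial_rU\|^2 .
\]
Integrating $\partial_r(r^3\partial_r\psi_1)=-r^3W$ from the axis, we obtain
\[
\frac{\partial_rU}{r}(r,z)=\int_0^1(\partial_zW)(\tau r,z)\,\tau^3d\tau .
\]
Minkowski's inequality then gives $\|\partial_rU/r\|\le\frac13\|\partial_zW\|$.
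Hence $Q\le\|\partial_zW\|+\|\partial_z\partial_rU\|$. For all $\xi_3$ we have
$\xi_3^2\le\eta(N)^2h(\xi_3)+N^2$. By Plancherel's theorem in $z$ and
(\ref{U}),
\[
Q^2\le2\eta(N)^2\cH+2N^2\big(\|W\|^2+\|\partial_rU\|^2\big)
\le2\eta(N)^2\cH+CN^2\|\omega_1\|^2 .
\]
Finally, $\|\omega_1\|^2\le\cD^{1/2}\|\nabla\omega_1\|$ by (\ref{interp}). $\Box$

\vspace{0.1in}
The functions $J$, $\omega_1$ and $\partial_zU$ need not vanish on the axis.
So Hardy's inequality holds for them only with a logarithmic loss; compare
\cite{LZ,Wei}.

\head{Lemma 4.} {\it Let $0<\rho\le1$, $R\ge e$ and $L=\log(R/\rho)$. Then
every smooth axisymmetric $f\in H^1(\R^3)$ satisfies
\[
\Big\|\frac{f}{\sqrt{r^2+\rho^2}}\Big\|\le CL\big(\|\partial_rf\|+R^{-1}\|f\|\big).
\]}

\head{Proof of Lemma 4.} The region $r\ge R$ contributes at most
$R^{-1}\|f\|$. For $r<R<r'<2R$, the Cauchy-Schwarz inequality gives
\[
f(r,z)^2\le2f(r',z)^2+2\log\frac{2R}{r}\int_0^\infty|\partial_rf(\sigma,z)|^2\sigma\,d\sigma .
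\]
We average in $r'$ with respect to $r'dr'$ and integrate in $z$. This yields
\[
\int_\R f(r,z)^2dz\le C\log\frac{2R}{r}\,\big(\|\partial_rf\|^2+R^{-2}\|f\|^2\big),
\qquad r<R .
\]
The lemma follows, since
$\int_0^R\log(2R/r)\,(r^2+\rho^2)^{-1}r\,dr\le CL^2$. $\Box$

\section{The main results and their proof}

\head{Theorem 1.} {\it Let $M$ be a filter of the form (\ref{filter}).
Suppose that for some $\kappa>3$ its symbol satisfies
$m(\xi)=O((\log|\xi|)^{-\kappa})$ as $\xi\to\infty$ along the vertical axis,
or along a horizontal axis. Let $\bv_0\in H^\infty(\R^3)$ be axisymmetric and
divergence free, with $rv_0^\theta\in L^\infty$. Then (\ref{lans}) has a
unique global solution $\bv\in C^1([0,\infty);H^\infty)$ with initial value
$\bv_0$.}

\head{Theorem 2.} {\it Let $H$ be as in Section 2, and suppose that
$h(\tau)\ge c_0\tau^2(\log\tau)^{2\kappa}$ for all $\tau\ge2$, with $c_0>0$
and $\kappa>3$. Let $\bu_0\in H^\infty(\R^3)$ be axisymmetric and divergence
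free, with $ru_0^\theta\in L^\infty$. Then (\ref{hyper}) has a unique global
solution $\bu\in C^1([0,\infty);H^\infty)$ with initial value $\bu_0$.}

\head{Remark 1.} Theorem 1 covers the Olson-Titi filters (\ref{OT}) for all
$\alpha>0$ and $0<\beta\le1$. Indeed, each of the functions
\[
(1+\alpha^{2\beta}\lambda^\beta)^{-1},\qquad(1+\alpha^2\lambda)^{-\beta},\qquad
\big(1+\log(1+\alpha^2\lambda)\big)^{-\kappa}
\]
is a completely monotone function composed with a Bernstein function. Hence
it is completely monotone in $\lambda$, and it equals $1$ at $\lambda=0$.
By Bernstein's theorem it is the Laplace transform of a probability measure
\cite[Theorems 1.4 and 3.7]{SSV}. We may take $\lambda=|\xi|^2$, $\xi_3^2$ or
$|\xi_h|^2$, so (\ref{logfilter}) is covered too. The hypotheses on the data
hold for every axisymmetric, divergence free Schwartz field. Any positive
viscosity can be reduced to $1$ by rescaling time and amplitude.

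\head{Remark 2.} The proof uses the maximum principle for (\ref{Gamma}). It
does not apply to a hyperviscosity that acts on the swirl, for which this
principle fails. When $M=I$ and $H=0$, Lemma 3 has no small factor, and we
obtain nothing new for the Navier-Stokes equations. We have not tried to
optimize the condition $\kappa>3$.

\head{Proof of Theorems 1 and 2.} We consider (\ref{sys}) under hypothesis
(A) or (B), and suppose that $T_*<\infty$. Set
\begin{gather*}
\delta=\max\{1,\|\Gamma(0)\|_{L^\infty}\},\qquad a_0=\max\{1,\|v_1(0)\|_{L^\infty}\},\\
K=1+\|\bv_0\|^2+\|\omega_1(0)\|^2+\|J(0)\|^2 .
\end{gather*}
Fix $T<T_*$ and define the finite quantities
\begin{align*}
X&=\sup_{[0,T]}\|\omega_1\|^2+\int_0^T\big(\|\nabla\omega_1\|^2+\cH\big)dt,\\
Y&=\sup_{[0,T]}\|J\|^2+\int_0^T\|\nabla J\|^2dt .
\end{align*}
We will bound $X$ independently of $T$ and then contradict (\ref{cont}).
In Steps 1--3, $C$ denotes absolute constants.

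\vspace{0.1in}\noindent{\it Step 1. The radius of the vortex core.} Let
\[
a(t)=a_0+\frac14\int_0^t\|U\|_{L^\infty}^2dt',\qquad\Theta=1-e^{-a(t)r^2},
\]
and let $\mathcal L=D_t-\partial_r^2+r^{-1}\partial_r-\partial_z^2$. Then
$\mathcal L\Gamma=0$, and
\[
\mathcal L\Theta=r^2e^{-ar^2}\big(a'+2aU+4a^2\big)
\ge r^2e^{-ar^2}\Big(\frac12\|U\|_{L^\infty}-2a\Big)^2\ge0 .
\]
At $t=0$ we have $|\Gamma|\le\delta\min\{1,a_0r^2\}\le2\delta\Theta$. On the
axis, $\Gamma=\Theta=0$.

Since $\bu$ is bounded on $[0,T]$, the function
$\Xi=e^{\Lambda t}(1+r^2+z^2)$ satisfies $\mathcal L\Xi>0$ if $\Lambda$ is
large. Since $\bv$ is bounded, $|\Gamma|$ grows at most linearly. So for each
$\varepsilon>0$, the function $\pm\Gamma-2\delta\Theta-\varepsilon\Xi$ is a
strict subsolution in $\{r>0\}$ which is negative at $t=0$, on the axis and
near infinity. By the maximum principle it is nonpositive. Letting
$\varepsilon\to0$, we obtain $|\Gamma|\le2\delta\Theta\le2\delta\min\{1,ar^2\}$.

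Put $\rho=a(T)^{-1/2}\le1$. It follows that on $[0,T]$
\[
|v_1|\le\frac{4\delta}{r^2+\rho^2}.
\]
The right side does not depend on $z$, and it is superharmonic on $\R^4$:
\[
\Delta_4(r^2+\rho^2)^{-1}=-8\rho^2(r^2+\rho^2)^{-3}.
\]
The bound is therefore preserved by every $P_s$, and so by $M_5$. In view of
(\ref{lift}), we have proved that on $[0,T]$
\begin{equation}\label{swirl}
|\Gamma|\le2\delta,\qquad|u_1|\le\frac{4\delta}{r^2+\rho^2},\qquad
|u^\theta|,\ |v^\theta|\le\frac{4\delta}{\sqrt{r^2+\rho^2}} .
\end{equation}
By (\ref{U}),
\begin{equation}\label{rho}
\rho^{-2}\le a_0+C\int_0^T\|\omega_1\|\,\|\nabla\omega_1\|\,dt\le a_0+CT^{1/2}X .
\end{equation}

We will use Lemma 4 with this $\rho$ and with $R^2=(1+T)(e^2+X)$. Then
\begin{equation}\label{L}
TR^{-2}\le1,\qquad TR^{-2}X\le1,\qquad1\le L\le C\log(e+X+T+a_0).
\end{equation}
Write $\|f\|_*^2=\|\nabla f\|^2+R^{-2}\|f\|^2$. From (\ref{swirl}) and Lemma 4,
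\begin{equation}\label{hardy}
\begin{gathered}
\|u^\theta f\|+\|v^\theta f\|\le C\delta L\big(\|\partial_rf\|+R^{-1}\|f\|\big),\\
\iint|u_1fg|\,r\,dr\,dz\le C\delta L^2\|f\|_*\|g\|_* .
\end{gathered}
\end{equation}

\vspace{0.1in}\noindent{\it Step 2. The estimate for $J$.} We pair (\ref{J})
with $J$. The transport term vanishes because $\bu$ is divergence free.
By (\ref{diss}) and (\ref{curl}),
\begin{align*}
\frac12\frac{d}{dt}\|J\|^2+\|\nabla J\|^2
&\le\iint J\,(\partial_r\Gamma\,\partial_zU-\partial_z\Gamma\,\partial_rU)\,dr\,dz\\
&=\iint\Big(\Gamma\,\frac{\partial_rU}{r}\,\partial_zJ
-v^\theta\,\partial_zU\,\partial_rJ\Big)\,r\,dr\,dz .
\end{align*}
Here and below, the integrations by parts produce no boundary terms. The
expressions to be evaluated at the boundary vanish at $r=0$, and they are
integrable with respect to $dr\,dz$ because all velocities and vorticities
are in $H^\infty$.

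We use $|\Gamma|\le2\delta$ in the first term, and (\ref{hardy}) with
$f=\partial_zU$ in the second. Since $\|\partial_zU\|\le C\|\omega_1\|$, the
right side is at most $C\delta L(Q+R^{-1}\|\omega_1\|)\|\nabla J\|$. Thus
\[
\frac{d}{dt}\|J\|^2+\|\nabla J\|^2\le C\delta^2L^2\big(Q^2+R^{-2}\|\omega_1\|^2\big).
\]
We integrate in time and apply Lemma 3, (\ref{energy}) and (\ref{L}).
For every $N\ge2$ this gives
\begin{equation}\label{Y}
Y\le C\delta^2L^2\big(K+\eta(N)^2X+N^2K^{1/2}X^{1/2}\big).
\end{equation}

\vspace{0.1in}\noindent{\it Step 3. The estimate for $\omega_1$.} Pairing
(\ref{w1}) with $\omega_1$ gives
\[
\frac12\frac{d}{dt}\|\omega_1\|^2+\|\nabla\omega_1\|^2+\cH\le S,\qquad
S=\langle\omega_1,(\omega^r\partial_r+\omega^z\partial_z)u_1\rangle .
\]
Let $\tilde J=M_5J$. By (\ref{curl}) and (\ref{lift}),
\[
S=\iint\omega_1\big(r^2J\,\partial_ru_1-\tilde J\,\partial_r\Gamma\big)\,dr\,dz .
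\]
We integrate both terms by parts in $r$, so that no derivative falls on the
swirl:
\begin{align*}
S&=\iint\big(\Gamma\,\partial_r(\tilde J\omega_1)-u_1\,\partial_r(r^2J\omega_1)\big)\,dr\,dz\\
&=\iint\big(v^\theta\,\partial_r(\tilde J\omega_1)-u^\theta\,\partial_r(J\omega_1)
-2u_1J\omega_1\big)\,r\,dr\,dz .
\end{align*}
Lemma 1 gives $\|\tilde J\|_*\le C\|J\|_*$. We expand the derivatives and
apply (\ref{hardy}) to each term. The result is
$|S|\le C\delta L^2\|J\|_*\|\omega_1\|_*$. Therefore
\[
\frac{d}{dt}\|\omega_1\|^2+\|\nabla\omega_1\|^2+\cH
\le C\delta^2L^4\|J\|_*^2+R^{-2}\|\omega_1\|^2 .
\]
Integrating in time and using (\ref{L}), we get $X\le CK+C\delta^2L^4Y$.
Together with (\ref{Y}), this shows that for every $N\ge2$
\begin{equation}\label{master}
X\le C\delta^4L^6\big(K+\eta(N)^2X+N^2K^{1/2}X^{1/2}\big).
\end{equation}

\vspace{0.1in}\noindent{\it Step 4. The bound on $X$.} From now on constants
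may depend on the data, on $M$ and $H$, and on $T_*$, but not on $T$.
If $X\ge2^8$, we choose $N=X^{1/8}$ in (\ref{master}). By (\ref{eta}) and
(\ref{L}),
\[
1\le C_1\big((\log X)^{6-2\kappa}+(\log X)^6X^{-1/4}\big).
\]
Since $\kappa>3$, the right side tends to zero as $X\to\infty$. Hence $X$ is
bounded independently of $T<T_*$. By (\ref{rho}) and (\ref{swirl}), it follows
that
\begin{equation}\label{bounds}
\int_0^{T_*}\|U\|_{L^\infty}^2dt+\sup_{t<T_*}\big(\|u^\theta\|_{L^\infty}
+\|v^\theta\|_{L^\infty}\big)<\infty .
\end{equation}

\vspace{0.1in}\noindent{\it Step 5. Continuation.} By (\ref{w1}), the function
$\omega^\theta=r\omega_1$ satisfies
\[
D_t\omega^\theta=\Big(\Delta-\frac1{r^2}\Big)\omega^\theta+U\omega^\theta-rHW
+r(\omega^r\partial_r+\omega^z\partial_z)u_1 .
\]
We pair this equation with $\omega^\theta$. Since
$\nabla\times\big((Hv^z)\be_z\big)=rHW\be_\theta$, we have
\[
\langle\omega^\theta,rHW\rangle=\langle-\Delta\bv,(Hv^z)\be_z\rangle
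=\|\nabla H^{1/2}v^z\|^2\ge0 .
\]
By (\ref{curl}) and an integration by parts, the last term of the equation
contributes
\begin{align*}
&\iint r\omega^\theta(\partial_r\Gamma\,\partial_zu_1-\partial_z\Gamma\,\partial_ru_1)\,dr\,dz\\
&\qquad=\iint v^\theta\Big((r\partial_ru_1)\,\partial_z\omega^\theta
-(r\partial_zu_1)(\partial_r\omega^\theta+\omega_1)\Big)\,r\,dr\,dz .
\end{align*}
We have $r\partial_ru_1=\partial_ru^\theta-u^\theta/r$ and
$r\partial_zu_1=\partial_zu^\theta$, so $|r\nabla u_1|\le C|\nabla\bu|$.
The integral is therefore at most
$C\|v^\theta\|_{L^\infty}\cD^{1/2}(\|\nabla\omega^\theta\|+\|\omega_1\|)$.
The last factor is absorbed by the dissipation
$\|\nabla\omega^\theta\|^2+\|\omega_1\|^2$, and we arrive at
\[
\frac{d}{dt}\|\omega^\theta\|^2\le2\|U\|_{L^\infty}\|\omega^\theta\|^2
+C\|v^\theta\|_{L^\infty}^2\cD .
\]
By (\ref{energy}), (\ref{bounds}) and Gronwall's inequality,
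$\|\omega^\theta\|$ is bounded on $[0,T_*)$.

The field ${\bf b}=u^r\be_r+u^z\be_z$ is divergence free, and its curl is
$M(\omega^\theta\be_\theta)$. Thus
$\|{\bf b}\|_{L^6}\le C\|\nabla{\bf b}\|\le C\|\omega^\theta\|$ is bounded.
The swirl $u^\theta$ is bounded in $L^2$ by (\ref{energy}) and in $L^\infty$
by (\ref{bounds}), hence in $L^6$. So $\sup_{t<T_*}\|\bu\|_{L^6}<\infty$,
which contradicts (\ref{cont}). Therefore $T_*=\infty$, and both theorems are
proved. $\Box$

\head{Remark 3.} Suppose that $\eta(N)\le C_2N^{-\sigma}$ for some $\sigma>0$.
This holds with $\sigma=2\beta$ for the filter (\ref{OT}), and with
$\sigma=\gamma-1$ for $H=\varepsilon(-\partial_z^2)^\gamma$. Then the proof
gives a bound that is almost linear in $K$. Choose
$N=C_3(\delta^2L^3)^{1/\sigma}$ in (\ref{master}), with $C_3$ large, and apply
Young's inequality. For every $T>0$ we obtain
\[
X\le C_4\,K\,\big(\delta^2\log^3(e+X+T+a_0)\big)^{4+4/\sigma},
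\]
where $C_4$ depends only on $C_2$ and $\sigma$. In particular,
$\|\omega^\theta(t)/r\|$ grows at most like a power of $\log t$.

\begin{thebibliography}{99}

\bibitem{ABL} A. Agresti, F. Butori and E. Luongo, Global smooth solutions by
high mode Lie-transport noise for logarithmically hyperdissipative
Navier-Stokes equations, arXiv:2606.28575.

\bibitem{Ali} H. Ali, Approximate deconvolution model in a bounded domain with
a vertical regularization, arXiv:1301.4282.

\bibitem{BMR} D. Barbato, F. Morandin and M. Romito, Global regularity for a
slightly supercritical hyperdissipative Navier-Stokes system,
{\it Anal. PDE} {\bf 7} (2014), 2009--2027.

\bibitem{BH} T. Barker and R. Hu, Swirl ill-posedness for incompressible fluids
in (sub)critical spaces, arXiv:2610.33973.

\bibitem{Ber} L. C. Berselli, Analysis of a large eddy simulation model based on
anisotropic filtering, {\it J. Math. Anal. Appl.} {\bf 386} (2012), 149--170.

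\bibitem{CL} D. Chae and J. Lee, On the regularity of the axisymmetric solutions
of the Navier-Stokes equations, {\it Math. Z.} {\bf 239} (2002), 645--671.

\bibitem{CFZ} H. Chen, D. Fang and T. Zhang, Regularity of 3D axisymmetric
Navier-Stokes equations, {\it Discrete Contin. Dyn. Syst.} {\bf 37} (2017),
1923--1939.

\bibitem{CH} M. Colombo and S. Haffter, Global regularity for the
hyperdissipative Navier-Stokes equation below the critical order,
{\it J. Differential Equations} {\bf 275} (2021), 815--836.

\bibitem{FHT} C. Foias, D. D. Holm and E. S. Titi, The three dimensional viscous
Camassa-Holm equations, and their relation to the Navier-Stokes equations and
turbulence theory, {\it J. Dynam. Differential Equations} {\bf 14} (2002), 1--35.

\bibitem{HLT} M. Holst, E. Lunasin and G. Tsogtgerel, Analysis of a general
family of regularized Navier-Stokes and MHD models,
{\it J. Nonlinear Sci.} {\bf 20} (2010), 523--567.

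\bibitem{HLL} T. Y. Hou, Z. Lei and C. Li, Global regularity of the 3D
axi-symmetric Navier-Stokes equations with anisotropic data,
{\it Comm. Partial Differential Equations} {\bf 33} (2008), 1622--1637.

\bibitem{HL} T. Y. Hou and C. Li, Dynamic stability of the three-dimensional
axisymmetric Navier-Stokes equations with swirl,
{\it Comm. Pure Appl. Math.} {\bf 61} (2008), 661--697.

\bibitem{HLW} T. Y. Hou, P. Liu and F. Wang, Global regularity for a family of
3D models of the axi-symmetric Navier-Stokes equations,
{\it Nonlinearity} {\bf 31} (2018), 1940--1954.

\bibitem{Lad} O. A. Ladyzhenskaya, Unique global solvability of the
three-dimensional Cauchy problem for the Navier-Stokes equations in the presence
of axial symmetry, {\it Zap. Nauchn. Sem. LOMI} {\bf 7} (1968), 155--177.

\bibitem{LZ} Z. Lei and Q. S. Zhang, Criticality of the axially symmetric
Navier-Stokes equations, {\it Pacific J. Math.} {\bf 289} (2017), 169--187.

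\bibitem{Lions} J.-L. Lions, {\it Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{OT} E. Olson and E. S. Titi, Viscosity versus vorticity stretching:
global well-posedness for a family of Navier-Stokes-alpha-like models,
{\it Nonlinear Anal.} {\bf 66} (2007), 2427--2458.

\bibitem{Pal} S. Palasek, A logarithmic regularity criterion for the
axisymmetric Navier-Stokes equations, arXiv:2610.29012.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek,
{\it Bernstein Functions}, 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{Stein} E. M. Stein, {\it Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Tao} T. Tao, Global regularity for a logarithmically supercritical
hyperdissipative Navier-Stokes equation, {\it Anal. PDE} {\bf 2} (2009), 361--366.

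\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal
and viscous fluids filling the whole space,
{\it J. Appl. Math. Mech.} {\bf 32} (1968), 52--61.

\bibitem{Wang} X.-J. Wang, On the anisotropic hyperdissipative Navier-Stokes
equations, arXiv:1310.2859.

\bibitem{Wei} D. Wei, Regularity criterion to the axially symmetric Navier-Stokes
equations, {\it J. Math. Anal. Appl.} {\bf 435} (2016), 402--413.

\bibitem{Zhang} Q. S. Zhang, On partial type I solutions to the axially symmetric
Navier-Stokes equations, arXiv:2604.07785.

\end{thebibliography}

\end{document}
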